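\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the sharp dispersive estimates for the wave equation
on high-dimensional lattice graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decay of the fundamental solution of the wave equation on $\Z^d$ was
determined by Schultz for $d=2,3$ and by Bi, Cheng and Hua for $d=4,5$. You and
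Zhan recently showed that the sharp rate is $|t|^{-(2d+1)/6}$ for all $d\geq5$.
We give a short, self-contained proof of their theorem. The upper bound comes
from one contour integral of the heat kernel, which treats all frequencies and
all lattice points at once. The lower bound comes from one explicit test
function. The argument also recovers the upper bound for $d=4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The wave equation on the lattice graph $\Z^d$ is both a basic model of a
vibrating crystal and the simplest spatial discretization of the Euclidean wave
equation. Its solutions decay in time, and the rate of decay is the starting
point for Strichartz estimates and for the nonlinear theory. In high dimensions
this rate is slower than the Euclidean rate $|t|^{-(d-1)/2}$.

The equation reads
\[
\partial_t^2u(x,t)=\Delta u(x,t),\qquad
\Delta f(x)=\sum_{j=1}^d\bigl(f(x+e_j)+f(x-e_j)-2f(x)\bigr),
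\]
where $(x,t)\in\Z^d\times\R$ and $e_1,\dots,e_d$ are the coordinate vectors.
Write $\T^d=(\R/2\pi\Z)^d$. The solution with $u(\cdot,0)=0$ and
$\partial_tu(\cdot,0)=\delta_0$ is
\[
G_d(x,t)=\frac1{(2\pi)^d}\int_{\T^d}e^{ix\cdot\xi}\,
\frac{\sin(t\omega(\xi))}{\omega(\xi)}\,d\xi,\qquad
\omega(\xi)=\Bigl(\sum_{j=1}^d(2-2\cos\xi_j)\Bigr)^{1/2}.
\]

The study of $\sup_x|G_d(x,t)|$ began with Schultz~\cite{Sch98}, who settled
$d=2,3$. Using Newton polyhedra, Bi, Cheng and Hua found the sharp rates
$|t|^{-3/2}\log|t|$ for $d=4$ \cite{BCH4} and $|t|^{-11/6}$ for $d=5$
\cite{BCH5}. You and Zhan~\cite{YZ26} then covered every $d\geq5$, by writing
the high-frequency part of the kernel as a superposition of products of
one-dimensional integrals. A related factorization appears in Chen's work on
resolvent estimates~\cite{Chen26}, and Cheng~\cite{Cheng26} has applied the
method of \cite{YZ26} to the fourth-order Schr\"odinger equation.

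Our purpose is to give a simpler proof of the following result.

\begin{theorem}[You and Zhan~\cite{YZ26}]\label{thm:main}
For $d\geq5$ put $\sigma_d=\frac{2d+1}6$. There are positive constants
$C_d,c_d,T_d$ for which
\begin{equation}\label{eq:upper}
|G_d(x,t)|\leq C_d(1+|t|)^{-\sigma_d}\qquad(x\in\Z^d,\ t\in\R)
\end{equation}
and
\begin{equation}\label{eq:lower}
\sup_{x\in\Z^d}|G_d(x,t)|\geq c_d(1+|t|)^{-\sigma_d}\qquad(|t|\geq T_d).
\end{equation}
\end{theorem}

The proof runs as follows. Schl\"afli's classical formula expresses $G_d$ as a
contour integral of the heat kernel at complex times. We place the contour on
the imaginary axis, where the heat kernel is a product of Bessel functions, and
leave the axis along two horizontal rays, on which the integrand decays
exponentially. Taking absolute values gives, for $t\geq1$,
\begin{equation}\label{eq:key}
|G_d(x,t)|\leq C\int_{t/\sqrt{8d}}^\infty\ \prod_{j=1}^d|J_{|x_j|}(s)|\,
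\frac{ds}{\sqrt s}+Ct^{-d/3-1/2},
\end{equation}
and one bound for $J_n$ turns this into \eqref{eq:upper}. For \eqref{eq:lower}
we integrate $\sin(t\omega)/\omega$ against a product of tent functions and a
sine, chosen so that the integrand is nearly a nonnegative function.

Three ideas are taken from \cite{YZ26}: reducing to products of
one-dimensional integrals, integrating their Airy-type envelopes, and testing
on a box of volume about $t^{-\sigma_d}$ at the frequency $(\pi/2,\dots,\pi/2)$.
The main simplification is that \eqref{eq:key} holds for the whole kernel. The
proof in \cite{YZ26} separates low and high frequencies and two regions of
space, and it quotes Schultz's analysis both for the conical singularity of
$\omega$ and for the region $|x|\geq c|t|$. We need neither these
decompositions nor Schultz's estimates. In addition, an algebraic identity
replaces the partition of unity and most of the case analysis in the
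one-dimensional estimate, and the lower bound uses neither Poisson summation
nor a limiting phase. The only results we quote are van der Corput's lemma and
Hankel's formula for $1/\Gamma$. The bound of \cite{BCH4} for $d=4$ follows as
well, as it does in \cite{YZ26}; see Corollary~\ref{cor:four}.

Our approach ties the wave equation to the discrete Schr\"odinger equation,
whose kernel factorizes and decays like $|t|^{-d/3}$ \cite{SK05}. Passing from
Schr\"odinger kernels to wave kernels by subordination is a known device. It
was used by D'Ancona, Pierfelice and Ricci~\cite{DPR10} for the Hermite and
twisted Laplacians, and by M\"uller and Seeger~\cite{MS15} on groups of
Heisenberg type. On the lattice, Faustino~\cite{Fau18} represents solutions of
discretized Klein--Gordon equations through the heat semigroup, and Korotyaev
and M{\o}ller~\cite{KM19} use bounds for Bessel functions to estimate the
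resolvent. Our proof also applies to the discrete Klein--Gordon equation; see
Remark~\ref{rem:KG}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$ with $C$ depending only on
$d$. Since $G_d$ is odd in $t$, we only consider $t\geq0$.

\subsection{Fourier series}

For $0<h\leq1$, let $\Lambda_h$ be the $2\pi$-periodic tent function that
equals $\max(1-|y|/h,0)$ for $|y|\leq\pi$. Direct integration gives
\begin{equation}\label{eq:tent}
\int_{-\pi}^{\pi}\Lambda_h(y)e^{iky}\,dy
=h\Bigl(\frac{\sin(kh/2)}{kh/2}\Bigr)^2\qquad(k\in\Z),
\end{equation}
with the value $h$ at $k=0$. So the Fourier coefficients of $\Lambda_h$ are
nonnegative and summable, and their sum is $\Lambda_h(0)=1$.

\subsection{Oscillatory and contour integrals}

We use only the first and second derivative tests of van der Corput.

\begin{lemma}[{\cite[Chapter VIII, Proposition 2]{Stein93}}]\label{lem:vdc}
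Let $\phi$ be a smooth real function on a bounded interval $I$, and let
$\lambda>0$. The following hold with absolute constants.
\begin{enumerate}[label=(\roman*)]
\item If $\phi'$ is monotone and $|\phi'|\geq\lambda$ on $I$, then
$|\int_Ie^{i\phi}|\lesssim\lambda^{-1}$.
\item If $|\phi''|\geq\lambda$ on $I$, then
$|\int_Ie^{i\phi}|\lesssim\lambda^{-1/2}$.
\end{enumerate}
\end{lemma}

For an integer $n\geq0$ and $s>0$, the Bessel function is defined by
\begin{equation}\label{eq:bessel}
J_n(s)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(n\theta-s\sin\theta)}\,d\theta
=\frac1\pi\re\int_0^\pi e^{i(n\theta-s\sin\theta)}\,d\theta .
\end{equation}

For $0<r<R$, let $\gamma$ be the path
\[
-\infty-iR\ \longrightarrow\ -iR\ \longrightarrow\ -ir\ \longrightarrow\ ir\
\longrightarrow\ iR\ \longrightarrow\ -\infty+iR,
\]
where the middle piece is the right half of the circle $|u|=r$ and the other
pieces are straight. Thus $\gamma$ consists of a semicircle, two vertical
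segments and two horizontal rays, and it loops once around the negative real
axis. Powers of $u$ are taken on the principal branch.

\begin{lemma}[{Hankel's formula \cite[\S12.22]{WW27}}]\label{lem:hankel}
For every $\nu>0$,
$\displaystyle\frac1{2\pi i}\int_\gamma e^uu^{-\nu}\,du=\frac1{\Gamma(\nu)}$.
\end{lemma}

\section{Contour representation and one-dimensional factorization}
\label{sec:contour}

The heat kernel of $\Z^d$ at a complex time $z\in\C$ is
\[
H(x,z)=\frac1{(2\pi)^d}\int_{\T^d}e^{ix\cdot\xi-z\omega(\xi)^2}\,d\xi
=(e^{z\Delta}\delta_0)(x).
\]
The first lemma is Schl\"afli's integral for $J_{1/2}$ \cite[\S6.2]{Wat44},
integrated over the torus.

\begin{lemma}\label{lem:contour}
For $x\in\Z^d$, $t>0$ and $0<r<R$,
\begin{equation}\label{eq:contour}
G_d(x,t)=\frac{t}{4i\sqrt\pi}\int_\gamma u^{-3/2}e^u\,
H\Bigl(x,\frac{t^2}{4u}\Bigr)\,du .
\end{equation}
\end{lemma}

\begin{proof}
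Expand $e^{-t^2\omega^2/(4u)}$ in a power series and apply
Lemma~\ref{lem:hankel} to each term. Since
$4^kk!\,\Gamma(k+\frac32)=\frac{\sqrt\pi}2(2k+1)!$, we get
\[
\frac1{2\pi i}\int_\gamma u^{-3/2}e^ue^{-t^2\omega^2/(4u)}\,du
=\sum_{k=0}^\infty\frac{(-1)^k(t\omega)^{2k}}{4^kk!\,\Gamma(k+\frac32)}
=\frac2{\sqrt\pi}\,\frac{\sin(t\omega)}{t\omega}.
\]
Now put $\omega=\omega(\xi)$, multiply by $e^{ix\cdot\xi}$ and integrate over
$\T^d$. Both interchanges are justified, because $u^{-3/2}e^u$ is absolutely
integrable on $\gamma$ and $|t^2\omega^2/(4u)|\leq dt^2/r$ there.
\end{proof}

The heat kernel at complex times is controlled by its values at imaginary
times, and these factorize.

\begin{lemma}\label{lem:heat}
For $x\in\Z^d$, $s>0$ and $z\in\C$,
\begin{align}
|H(x,\pm is/2)|&=\prod_{j=1}^d|J_{|x_j|}(s)|,\label{eq:product}\\
|H(x,z)|&\leq e^{4d|\re z|}\sup_{x'\in\Z^d}|H(x',i\im z)|.\label{eq:shift}
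\end{align}
\end{lemma}

\begin{proof}
$H(x,\pm is/2)$ is the product over $j$ of
$\frac1{2\pi}e^{\mp is}\int_{-\pi}^\pi e^{i(x_j\theta\pm s\cos\theta)}\,d\theta$.
This integral is even in $x_j$, and the substitution
$\theta\mapsto\theta\pm\pi/2$ turns it into \eqref{eq:bessel} up to a
unimodular factor. This proves \eqref{eq:product}. For \eqref{eq:shift}, note
that $H(\cdot,z)=e^{(\re z)\Delta}H(\cdot,i\im z)$ and that $\Delta$ has norm
at most $4d$ on $\ell^\infty(\Z^d)$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We need one estimate for $J_n$. Bounds of this kind are classical, see
\cite{BC89,Stempak00}, and this one plays the role of \cite[Lemma~4.1]{YZ26}.
We include a proof.

\begin{lemma}\label{lem:bessel}
For all integers $n\geq0$ and all $s>0$,
\[
|J_n(s)|\lesssim s^{-1/4}\bigl(s^{1/3}+|s-n|\bigr)^{-1/4}\leq s^{-1/3}.
\]
\end{lemma}

\begin{proof}
Let $D=|s-n|$ and $\phi(\theta)=n\theta-s\sin\theta$ for $\theta\in[0,\pi]$.
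Then $\phi'=n-s\cos\theta$ is increasing and $\phi''=s\sin\theta$. The set
where $\sin\theta<s^{-1/3}$ has measure $O(s^{-1/3})$. Its complement is an
interval, possibly empty, on which $\phi''\geq s^{2/3}$. So
Lemma~\ref{lem:vdc}(ii) gives $|J_n(s)|\lesssim s^{-1/3}$, which is the claim
when $D\leq s^{1/3}$.

Suppose $D>s^{1/3}$. The identity
$s^2-n^2=(\phi'')^2-(n+s\cos\theta)\phi'$ shows that
\[
(s+n)D\leq(\phi'')^2+(s+n)|\phi'|.
\]
Hence $(\phi'')^2\geq sD/2$ on the interval where $|\phi'|\leq D/2$. The rest
of $[0,\pi]$ consists of at most two intervals, on which $|\phi'|\geq D/2$. By
Lemma~\ref{lem:vdc},
$|J_n(s)|\lesssim(sD)^{-1/4}+D^{-1}\leq2(sD)^{-1/4}$, as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Since $|G_d(x,t)|\leq t$, we may assume $t\geq1$. Apply \eqref{eq:contour} with
$R=\sqrt{2d}\,t$ and $0<r<1$, and put $\tau=t^2/(2R)=t/\sqrt{8d}$. We estimate
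the contributions of the three parts of $\gamma$.

\smallskip\noindent\textbf{The semicircle.}
Here $u=re^{i\alpha}$ with $|\alpha|\leq\pi/2$. By Jordan's inequality
$\int_{-\pi/2}^{\pi/2}e^{-A\cos\alpha}\,d\alpha\leq\pi/A$, the contribution is
\[
\lesssim tr^{-1/2}\int_{\T^d}\int_{-\pi/2}^{\pi/2}
e^{-t^2\omega(\xi)^2\cos\alpha/(4r)}\,d\alpha\,d\xi
\lesssim\frac{r^{1/2}}t\int_{\T^d}\frac{d\xi}{\omega(\xi)^2}.
\]
The last integral is finite, because $d\geq3$ and $\omega(\xi)\geq2|\xi|/\pi$
on $[-\pi,\pi]^d$. So this part vanishes as $r\to0$.

\smallskip\noindent\textbf{The segments.}
Here $u=\pm it^2/(2s)$ with $\tau\leq s\leq t^2/(2r)$. Thus $|e^u|=1$,
$t^2/(4u)=\mp is/2$ and $t|u|^{-3/2}|du|=\sqrt2\,s^{-1/2}\,ds$. By
\eqref{eq:product}, the contribution is
\[
\lesssim\int_\tau^\infty\prod_{j=1}^d|J_{|x_j|}(s)|\,\frac{ds}{\sqrt s}.
\]

\smallskip\noindent\textbf{The rays.}
Here $u=-p\pm iR$ with $p\geq0$. Since $R^2=2dt^2\geq1$, the point $z=t^2/(4u)$
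satisfies
\[
4d|\re z|=\frac{dt^2p}{p^2+R^2}\leq\frac p2,\qquad
|\im z|=\frac{t^2R}{4(p^2+R^2)}\gtrsim\frac t{1+p^2}.
\]
Lemmas~\ref{lem:heat} and~\ref{lem:bessel} give
$|H(x,z)|\lesssim e^{4d|\re z|}|\im z|^{-d/3}
\lesssim e^{p/2}(1+p^2)^{d/3}t^{-d/3}$.
As $|u|\geq t$ and $|e^u|=e^{-p}$, the contribution is
\[
\lesssim t\cdot t^{-3/2}\cdot t^{-d/3}\int_0^\infty e^{-p/2}(1+p^2)^{d/3}\,dp
\lesssim t^{-d/3-1/2}.
\]

Letting $r\to0$ proves \eqref{eq:key} for every $d\geq3$. The second term of
\eqref{eq:key} is $O(t^{-\sigma_d})$, since $\sigma_d=\frac d3+\frac16$. In the
first term we use $\prod_j|J_{|x_j|}|\leq\sum_j|J_{|x_j|}|^d$. For $d\geq5$ and
every $n\geq0$, Lemma~\ref{lem:bessel} yields
\begin{align*}
\int_\tau^\infty|J_n(s)|^d\,\frac{ds}{\sqrt s}
&\lesssim\tau^{-\frac12-\frac d4}\int_\R
\bigl(\tau^{1/3}+|s-n|\bigr)^{-d/4}\,ds\\
&\lesssim\tau^{-\frac12-\frac d4}\,\tau^{\frac13(1-\frac d4)}
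=\tau^{-\sigma_d}.
\end{align*}
Since $\tau=t/\sqrt{8d}$, this proves \eqref{eq:upper}.
\end{proof}

The hypothesis $d\geq5$ entered only in the last display. In dimension four we
recover the bound of \cite{BCH4}.

\begin{corollary}\label{cor:four}
We have $\sup_{x\in\Z^4}|G_4(x,t)|\lesssim(1+|t|)^{-3/2}\log(2+|t|)$ for all
$t\in\R$.
\end{corollary}

\begin{proof}
Again let $t\geq1$. By \eqref{eq:key} and Lemma~\ref{lem:bessel}, it suffices
to bound $\int_\tau^\infty s^{-3/2}(\tau^{1/3}+|s-n|)^{-1}\,ds$ uniformly in
$n$. The range $|s-n|\leq\tau$ contributes at most
$2\tau^{-3/2}\log(1+\tau^{2/3})$, and the rest at most $2\tau^{-3/2}$.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

Let $\xi^*=(\pi/2,\dots,\pi/2)$ and $w=\omega(\xi^*)=\sqrt{2d}$. Write
$\xi=\xi^*+\theta$ and $y=\theta_1+\dots+\theta_d$. The map
$\theta\mapsto(\theta_1,\dots,\theta_{d-1},y)$ is a measure-preserving
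automorphism of $\T^d$, so we may use these as coordinates, each ranging over
$[-\pi,\pi]$. For $t\geq1$ and a constant $0<\varepsilon\leq1$ to be chosen, put
\[
a=\varepsilon t^{-1/3},\qquad b=\varepsilon t^{-1/2},\qquad n=\lceil t/w\rceil,
\]
and define
\[
f(\theta)=\sin(tw+ny)\,\Lambda_b(y)\prod_{j=1}^{d-1}\Lambda_a(\theta_j),\qquad
S=\int_{\T^d}f(\theta)\,
\frac{\sin(t\omega(\xi^*+\theta))}{\omega(\xi^*+\theta)}\,d\theta .
\]

\begin{lemma}\label{lem:test}
We have $|S|\leq(2\pi)^d\sup_{x\in\Z^d}|G_d(x,t)|$.
\end{lemma}

\begin{proof}
By \eqref{eq:tent} and because $n$ is an integer, each factor of $f$ has the
form $\sum_{x\in\Z^d}c_xe^{ix\cdot\theta}$ with $\sum_x|c_x|\leq1$. This
property passes to products, so $f$ has it too. With $c_x$ the coefficients of
$f$, termwise integration gives
$S=(2\pi)^d\sum_xc_xe^{-ix\cdot\xi^*}G_d(x,t)$.
\end{proof}

\begin{lemma}\label{lem:phase}
If $\varepsilon$ is small enough in terms of $d$, then on the support of $f$,
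uniformly in $t\geq1$,
\[
\frac{\sin(t\omega(\xi^*+\theta))}{\omega(\xi^*+\theta)}
=\frac{\sin(tw+ny)}w+O(\varepsilon).
\]
\end{lemma}

\begin{proof}
On the support, $|y|\leq b\leq a$ and $|\theta_j|\leq a$ for $j<d$. Hence
$\theta_d=y-\sum_{j<d}\theta_j$ satisfies $|\theta_d|\leq da$, and
\[
\omega(\xi^*+\theta)^2=w^2+2\sum_{j=1}^d\sin\theta_j=w^2+2y+O(a^3).
\]
Taking square roots gives
$\omega=w+y/w+O(a^3+b^2)=w+y/w+O(\varepsilon/t)$. Since $|n-t/w|\leq1$ and
$|y|\leq\varepsilon$, it follows that $t\omega=tw+ny+O(\varepsilon)$ and
$\omega^{-1}=w^{-1}+O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $t\geq T_d:=8d/\varepsilon^2$, so that $nb\geq\varepsilon\sqrt t/w\geq2$.
By \eqref{eq:tent} with $k=0$ and $k=2n$,
\[
\int_{-\pi}^\pi\Lambda_b(y)\sin^2(tw+ny)\,dy
=\frac b2\Bigl(1-\cos(2tw)\,\frac{\sin^2(nb)}{(nb)^2}\Bigr)\geq\frac{3b}8 .
\]
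Since $\int_{\T^d}|f|\leq a^{d-1}b$, Lemma~\ref{lem:phase} now gives
\[
S\geq a^{d-1}b\Bigl(\frac3{8w}-C\varepsilon\Bigr),
\]
where $C$ depends only on $d$. Fix $\varepsilon$ so small that
Lemma~\ref{lem:phase} applies and $C\varepsilon\leq1/(8w)$. As
$a^{d-1}b=\varepsilon^dt^{-\sigma_d}$, Lemma~\ref{lem:test} shows that
\[
\sup_{x\in\Z^d}|G_d(x,t)|\geq\frac{\varepsilon^d}{4w(2\pi)^d}\,t^{-\sigma_d}
\qquad(t\geq T_d),
\]
which proves \eqref{eq:lower}.
\end{proof}

\begin{remark}\label{rem:KG}
As noted in \cite{YZ26}, Theorem~\ref{thm:main} also holds for the discrete
Klein--Gordon equation with a fixed mass $m>0$, where $\omega^2$ becomes
$\omega^2+m^2$. In our proof this multiplies $H(x,z)$ by $e^{-m^2z}$, so
\eqref{eq:product} is unchanged and \eqref{eq:shift} holds with $4d+m^2$ in
place of $4d$. One takes $R=(2d+m^2/2)^{1/2}\,t$ and $w=(2d+m^2)^{1/2}$, and
the constants, including $\tau/t$ and $T_d$, then depend on $m$ as well.
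\end{remark}

\section*{Declaration on the Use of AI}
This paper, including its proofs, was written by an AI system.

\end{document}
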